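\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[in]{fullpage}

\def\calP{\mathcal{P}}
\def\st{$s$-$t$}
\def\eps{\epsilon}
\def\cone{\mathrm{cone}}
\def\opt{\mathrm{opt}}
\def\im{\mathrm{i}}
\newtheorem{observation}{Observation}

\begin{document}

\title{Two-Point Euclidean Shortest Path Queries in Polygonal Domains on a Grid with Near-Quartic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We consider exact two-point Euclidean shortest path queries in a polygonal domain $\calP$ with $n$ vertices and any number of holes. The smallest published data structure with polylogarithmic query time has size $O(n^{9+\eps})$. We show that if the vertices and the query points have integer coordinates bounded by any polynomial in $n$, then $O(n^{4+\eps})$ space and expected preprocessing time suffice for exact answers in $O(\log^3 n)$ time. The proof has two parts. First, the minimum of $N$ functions of the form $|su|+c+|wt|$ can be searched with nearly $N^2$ space, as if the query $(s,t)$ had two coordinates instead of four. Second, nearly $n^2$ such functions, each on a domain of constant complexity, describe all shortest paths that bend. We also show that an exponent below $4$ would give an unexpectedly small data structure for a point-hyperplane incidence problem in $\mathbb{R}^4$.
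\end{abstract}

\section{Introduction}
\label{sec:intro}

A polygonal domain $\calP$ is obtained from a simple polygon by removing the interiors of disjoint polygonal holes. We write $n$ for its number of vertices and $h$ for its number of holes. The two-point query problem asks us to preprocess $\calP$ so that a shortest path in $\calP$ between two given points $s$ and $t$ can be found quickly.

Under the $L_1$ metric, each query point can be connected to a precomputed graph through $O(\log n)$ ``gateways''. With a divide-and-conquer search over the gateways, Wang~\cite{WangL1} obtained $O(\log n)$ query time with $O(n+h^2\log^3h/\log\log h)$ space. His paper ends by asking about the Euclidean metric, where no small set of gateways is known and the space bounds are far larger. Chiang and Mitchell~\cite{CM} needed $O(n^{11})$ space for $O(\log n)$ query time. De Berg, Miltzow, and Staals~\cite{BMS} reduced this to $O(n^{10+\eps})$, or to $O(n^{9+\eps})$ with $O(\log^2n)$ query time, for any fixed $\eps>0$.

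We lower the exponent from $9$ to $4$ for inputs on a polynomial grid. Suppose that the vertices of $\calP$ and the query points have integer coordinates in $[0,U]$. We build a data structure of $O(n^4U^{\eps})$ size in $O(n^4U^{\eps})$ expected time that returns the exact Euclidean shortest path length in $O(\log^3U)$ time (Theorem~\ref{thm:main}). For $U=n^{O(1)}$ this is $O(n^{4+\eps})$ space and $O(\log^3n)$ query time, whatever the degree of the polynomial. We also give a reduction which suggests that $4$ is the right exponent (Theorem~\ref{thm:barrier}).

The structures of~\cite{BMS,CM} accept real coordinates, and we do not improve them for real input. On a grid we know of no earlier bound better than theirs, except for a table of all $O(U^4)$ answers. Our hidden constants grow very quickly as $\eps$ decreases.

\subsection{Related Work}

Without holes, linear space and $O(\log n)$ query time are possible~\cite{GH}. With holes, Guo et al.~\cite{GMS} achieved $O(n^2)$ space at the price of $O(h\log n)$ query time, and further tradeoffs appear in~\cite{BMS,CM}. Thorup~\cite{Thorup} answers $(1+\delta)$-approximate queries with near-linear space, but his bounds are polynomial in $1/\delta$. For exact queries in polylogarithmic time, de Berg et al.~\cite{BMS} derived a conditional quadratic space bound from an integer version of Hopcroft's problem, and suggested that a superquadratic bound may hold.

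Smaller structures exist when query points lie on the boundary of $\calP$. If both do, then $O(n^{4+\eps})$ space suffices for $O(\log n)$ query time~\cite{BMS,WangSPM}, which improves on Bae and Okamoto~\cite{BO}. If only one does, Wang~\cite{WangSPM} recently obtained $O(n^5\log n)$ space with $O(\log^2n)$ query time. On a polynomial grid, our space bound for unrestricted queries matches the first of these and is below the second.

\subsection{Our Techniques}

A shortest \st\ path with first vertex $u$ and last vertex $w$ has length $|su|+c+|wt|$, where $c$ is the distance from $u$ to $w$ in $\calP$. We call such a function of $(s,t)$ a {\em route}. Our main sub-problem is to find the shortest of $N$ routes for a query pair. The known approach stores their lower envelope over $\mathbb{R}^4$. We store only envelopes over $\mathbb{R}^2$.

We group the routes by the direction in which they arrive at $t$. Suppose we know a nearly shortest route, called a witness, in each of three well-separated groups. If the witnesses have noticeably different lengths, then one group can be discarded. Otherwise they nearly tie, and for a given $s$ this confines $t$ to a small region. We may then replace $t$ by a point $t'(s)$ that depends only on $s$. Routes of the same group are nearly parallel at $t$, so the replacement changes their differences by much less than the error of the witnesses. Thus a search in two variables gives more accurate witnesses, and we repeat. On a grid, a sufficiently small error determines the exact answer.

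We draw the new witnesses from random samples, using the smallest sample size $r$ that is good enough for three groups. This produces about $r^2$ subproblems. In every group except at most two, a smaller sample was not good enough, and this allows us to keep only about a $1/r$ fraction of the group. When there are many groups, the two exceptions hardly matter, and the total size is about $N^2$.

A route can be used only if $s$ sees $u$ and $t$ sees $w$. Pairing each triangle of the visibility polygon of $u$ with each cell of its shortest path map expresses this with $O(n^3)$ pieces of constant complexity. We reduce the number to $O(n^2\log^5U)$. To do so, we place Steiner points above and below every vertex, and show that at each Steiner point most pieces need to be continued on one side only.

Several ingredients are borrowed. Using the fact that shortest paths do not cross to send a candidate to one side follows Wang~\cite{WangL1}. Recursion on the conflict lists of a random sample is due to Clarkson~\cite{Cl87,Cl88}, and multi-level cuttings were brought to this problem in~\cite{BMS}. Geometrically spaced Steiner points go back to Papadimitriou~\cite{Pap}. Erickson~\cite{EricksonDense} used bounded spread and well-separated clusters to go below worst-case bounds for Voronoi diagrams.

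Section~\ref{sec:pre} collects the tools. Section~\ref{sec:sub} solves the sub-problem, and Section~\ref{sec:cover} handles visibility and proves the main theorem. Section~\ref{sec:barrier} contains the reduction.

\section{Preliminaries}
\label{sec:pre}

For points $p$ and $q$, let $|pq|$ be their Euclidean distance and $d(p,q)$ the length of a shortest path between them in $\calP$. We say that $p$ {\em sees} $q$ if the segment $\overline{pq}$ lies in $\calP$. The coordinates of $p$ are $x(p)$ and $y(p)$. A {\em grid point} is a point of $\{0,\ldots,U\}^2$, where $U\geq2$.

The similarity $(x,y)\mapsto((U+1)x+y,\ (U+1)y+U-x)$ sends distinct grid points to integer points that differ in both coordinates, and it enlarges $U$ only to $U^2+2U$. We apply it once. From now on, no two distinct points among the vertices and the possible query points share a coordinate. In particular $n\leq U+1$, and any two vertices are at distance at most $3U^2$ in $\calP$.

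As in~\cite{BMS,CM}, we use a real RAM in which operations on $O(1)$ polynomials of constant degree take constant time. A set or function has {\em constant complexity} if it, or its graph, is a Boolean combination of $O(1)$ polynomial inequalities of constant degree with arbitrary real coefficients.

Fix $\eps\in(0,1]$. Hidden constants may depend on $\eps$ unless we call them absolute, and logarithms have base $2$. We write $O^*(X)$ for $O(XU^{c\eps})$ with an absolute constant $c$. All sets below have size $m=U^{O(1)}$, so $m^{\eps}$ and all polylogarithmic factors are $O^*(1)$.

\paragraph{Envelopes and canonical sets.}
The first lemma is the overlay theorem of Agarwal, Schwarzkopf, and Sharir, followed by a vertical decomposition and planar point location. Cells may have any dimension.

\begin{lemma}[\cite{ASS}]\label{lem:overlay}
Consider $O(1)$ families, each of at most $m$ functions of constant complexity on a common domain $Z\subseteq\mathbb{R}^2$. In $O(m^{2+\eps})$ time we can partition $Z$ into $O(m^{2+\eps})$ cells of constant complexity, and find for each cell and each family a member that is minimal throughout the cell. The cell containing a given point can be found in $O(\log (m+1))$ time.
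\end{lemma}

\begin{lemma}\label{lem:stab}
Given $m$ planar regions of constant complexity, in $O^*(m^2)$ space and expected time we can construct {\em canonical sets} $K$ of regions with $\sum_K|K|^2=O^*(m^2)$. Each $K$ has a cell $\Omega_K$ of constant complexity that lies in all its members. For a point $p$, we can find in $O(\log U)$ time $O(1)$ canonical sets $K$ with $p\in\Omega_K$ whose union is the set of regions containing $p$.
\end{lemma}
\begin{proof}
This is a cutting tree~\cite{AM,Cl87}. Let $r=\lceil m^{\eps}\rceil+1$. The vertical decomposition of a random sample has $O(r^2\log^2r)$ cells, each crossed by at most a $1/r$ fraction of the regions. The regions containing a cell form its canonical set, and we recurse on those crossing it. The tree has constant depth. At depth $i$ there are $O^*(r^{2i})$ canonical sets, each of size at most $m/r^{i-1}$.
\qed
\end{proof}

Consequently, attaching a structure of size $O^*(|K|^2)$ to every canonical set gives total size $O^*(m^2)$, and likewise for the construction time. We nest the lemma in this way an absolute constant number of times.

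\paragraph{Shortest path maps.}
Choose some vertices of $\calP$ as {\em sites}, with weights $\omega(w)\geq0$. Put $\phi_w(z)=\omega(w)+d(w,z)$ and $\phi(z)=\min_w\phi_w(z)$. A site $w$ is {\em nearest} to $z$ if $\phi_w(z)=\phi(z)$. We only use weights for which every vertex has a unique nearest site, called its {\em owner}. For a vertex $u$ and a direction $\theta$, let $e(u,\theta)$ be the longest segment in $\calP$ that leaves $u$ in direction $\theta$ and whose points $z$ satisfy $\phi(z)=\phi(u)+|uz|$. It may consist of $u$ alone.

The shortest path map of the sites has $O(n)$ complexity and can be computed in $O(n\log n)$ time~\cite{HS}. We use this in the following form. There are $O(n)$ {\em marked} pairs $(u,\theta)$ such that, while $\theta$ moves strictly between two consecutive marked directions at $u$, the far endpoint of $e(u,\theta)$ stays at $u$ or traces one segment or hyperbolic arc, and its set of nearest sites does not change.

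The {\em sectors} with apex $u$ are the marked segments $e(u,\theta)$ and the closures of the regions swept between consecutive marked directions. They have constant complexity, and they are owned by the owner of $u$. The {\em range} of a sector is its closed interval of directions. A direction at $u$ lies in at most three ranges of one map.

\begin{observation}\label{obs:sector}
\begin{enumerate}
\item If $z$ is in a sector with apex $u$ owned by $w$, then $z$ sees $u$ and $d(z,w)=|zu|+d(u,w)$.
\item If $w$ is nearest to a point $z$ that is not a vertex, then $z$ is in a sector owned by $w$.
\end{enumerate}
\end{observation}
\begin{proof}
For the first part, $\phi(z)=\phi_w(u)+|uz|\geq\phi_w(z)\geq\phi(z)$, so equality holds throughout. For the second, let $u$ be the last vertex of a shortest path from $w$ to $z$. Then $\phi(z)=\phi_w(u)+|uz|\geq\phi(u)+|uz|\geq\phi(z)$. Hence $w$ owns $u$, and $z$ lies on some $e(u,\theta)$.
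\qed
\end{proof}

\paragraph{The main sub-problem.}
A {\em route} $o$ consists of grid points $u_o,w_o$ and a real number $c_o\in[0,3U^2]$. Its {\em length} is
\[
f_o(s,t)=|su_o|+c_o+|w_ot|.
\]
Let $\cone(w)$ be the set of points $p\neq w$ with $|y(p)-y(w)|\leq x(p)-x(w)$. For $t\in\cone(w_o)$, let $\theta_o(t)\in[-\pi/4,\pi/4]$ be the direction from $w_o$ to $t$. The sub-problem is to store $N=U^{O(1)}$ routes so that we can find a shortest one for any grid points $s,t$ with $t\in\bigcap_o\cone(w_o)$. Obstacles play no role in it.

\section{Solving the Main Sub-Problem}
\label{sec:sub}

We solve the sub-problem with $O^*(N^2)$ space and $O(\log^3U)$ query time. Two constants are used: $C=\lceil4/\eps\rceil+3$, and a large integer $\Lambda\geq5$ that is fixed in the proof of Lemma~\ref{lem:ladder}.

\subsection{Bundles and Ladders}

A {\em bundle of width $\sigma$} consists of a set of routes, an integer label $\lambda(o)$ for each route, and a nonempty region $\Omega\subseteq\bigcap_o\cone(w_o)$ of constant complexity, such that
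\begin{equation}\label{eq:bundle}
\bigl|\theta_o(t)-\theta_{o'}(t)-(\lambda(o)-\lambda(o'))\sigma\bigr|\leq\sigma
\qquad\text{for all routes $o,o'$ and all $t\in\Omega$.}
\end{equation}
The routes with a given label, if there are any, form a {\em group}. Replacing every label $\lambda$ by $\lfloor\lambda/2\rfloor$ gives a bundle of width $2\sigma$, which we call the {\em coarsening}.

Let $G_0,\ldots,G_C$ be groups with labels $\lambda_0,\ldots,\lambda_C$, and put $a_g=(\lambda_g-\lambda_0)\sigma$. The groups form a {\em ladder} if
\[
|a_1|\geq\Lambda\sigma\qquad\text{and}\qquad|a_{g+1}|\geq2|a_g|\quad\text{for }1\leq g<C.
\]
By~\eqref{eq:bundle}, $|a_g-a_{g'}|\leq\pi/2+\sigma$ for all $g,g'$. Since $|a_1|\geq5\sigma$, we get $\sigma\leq\pi/8$. Thus all $|a_g-a_{g'}|$, and in particular all $|a_g|$, are at most $2$.

\begin{observation}\label{obs:ladder}
Any $5^C\Lambda$ groups of a bundle contain a ladder.
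\end{observation}
\begin{proof}
Let $I_C$ be the set of their labels. For $g=C,\ldots,1$, let $L_g=\max I_g-\min I_g$ and cut the span of $I_g$ into five equal intervals. Let $I_{g-1}$ consist of the labels in the most populated interval, and let $\lambda_g$ be the extreme label of $I_g$ farther from that interval. Finally, take any $\lambda_0\in I_0$. Then $2L_g/5\leq|\lambda_g-\lambda_0|\leq L_g$ and $L_g\leq L_{g+1}/5$, which gives the doubling condition. Also $|I_1|\geq5\Lambda$, so $|\lambda_1-\lambda_0|\geq2(5\Lambda-1)/5\geq\Lambda$.
\qed
\end{proof}

The next lemma is the geometric basis of our method. If moving $t$ changes the differences among three routes of distinct groups only a little, then it changes the differences within any one group much less. The region $\Omega$ need not be small or convex.

\begin{lemma}\label{lem:contract}
There is an absolute constant $c_0$ such that the following holds for every ladder, provided that $\Lambda\geq c_0$. Let $t,t'\in\Omega$ and put $\Delta_o=|w_ot|-|w_ot'|$. Let $o_1,o_2,o_3$ be routes of groups with indices $1\leq g_1<g_2<g_3$, and suppose that
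\[
|\Delta_{o_1}-\Delta_{o_2}|\leq2\tau|a_{g_2}|\qquad\text{and}\qquad|\Delta_{o_2}-\Delta_{o_3}|\leq2\tau|a_{g_3}|.
\]
Then $|\Delta_o-\Delta_{o'}|\leq(c_0/\Lambda)\,\tau|a_g|$ for all $g\geq1$ and all $o,o'\in G_g$.
\end{lemma}
\begin{proof}
All constants in this proof are absolute. Regard points as complex numbers. For a route $o$, write $t-w_o=re^{\im\theta}$ and $t'-w_o=r'e^{\im\theta'}$ with $\theta,\theta'\in[-\pi/4,\pi/4]$. Subtracting gives
\begin{equation}\label{eq:complex}
(t-t')\,e^{-\im(\theta+\theta')/2}=(r-r')\cos\frac{\theta-\theta'}{2}+\im\,(r+r')\sin\frac{\theta-\theta'}{2}.
\end{equation}
Fix a route of $G_0$, give its parameters the subscript $0$, and define
\[
\delta=\frac{\theta_0-\theta_0'}{2},\qquad X=r_0-r_0',\qquad Y=(r_0+r_0')\tan\delta,\qquad q(a)=X\cos a+Y\sin a.
\]
For this route, the right side of~\eqref{eq:complex} is $(X+\im Y)\cos\delta$.

Now let $o\in G_g$ with $g\geq1$. Let $\psi$ and $\eta$ be half the sum and half the difference of $\theta-\theta_0$ and $\theta'-\theta_0'$. By~\eqref{eq:bundle}, $|\psi-a_g|\leq\sigma$ and $|\eta|\leq\sigma$. The left side of~\eqref{eq:complex} for $o$ equals $(X+\im Y)e^{-\im\psi}\cos\delta$. Taking real parts, we obtain
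\[
\Delta_o=\frac{\cos\delta}{\cos(\delta+\eta)}\;q(\psi).
\]
Both $|\delta|$ and $|\delta+\eta|$ are at most $\pi/4$, so the fraction is $1+O(\sigma(|\delta|+\sigma))$. Put $\mu_g=|Y|+|a_g||X|$, which is nondecreasing in $g$. We have $|\delta||X|\leq|\tan\delta|(r_0+r_0')=|Y|$ and $\sigma\leq|a_g|$. Hence replacing the fraction by $1$ causes an error of $O(\sigma\mu_g)$. Between $\psi$ and $a_g$ the derivative $q'$ is $O(\mu_g)$. Therefore
\begin{equation}\label{eq:approx}
\Delta_o=q(a_g)+O(\sigma\mu_g).
\end{equation}

Write $b_i=a_{g_i}$ and $\mu=\mu_{g_3}$. For $i=1,2$, let $\beta_i=(b_i+b_{i+1})/2$. Then
\[
q(b_{i+1})-q(b_i)=2\sin\frac{b_{i+1}-b_i}{2}\;q'(\beta_i),\qquad\text{and}\qquad |b_{i+1}|/2\leq|b_{i+1}-b_i|\leq2.
\]
The hypothesis,~\eqref{eq:approx}, and $\sigma\leq|b_{i+1}|/\Lambda$ now give $|q'(\beta_i)|=O(\tau+\mu/\Lambda)$. Next,
\begin{align*}
X\sin(\beta_2-\beta_1)&=q'(\beta_1)\cos\beta_2-q'(\beta_2)\cos\beta_1,\\
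Y\sin(\beta_2-\beta_1)&=q'(\beta_1)\sin\beta_2-q'(\beta_2)\sin\beta_1.
\end{align*}
Here $|b_3|/4\leq|\beta_2-\beta_1|\leq1$ and $|\beta_1|,|\beta_2|\leq|b_3|$. It follows that $\mu=|Y|+|b_3||X|=O(\tau+\mu/\Lambda)$. For large $\Lambda$ this implies $\mu=O(\tau)$.

Finally, every $g\geq1$ satisfies $\mu_g\leq\mu\cdot\max\{1,|a_g|/|b_3|\}$, and thus $\sigma\mu_g\leq\mu|a_g|/\Lambda$. Applying~\eqref{eq:approx} to $o$ and $o'$ finishes the proof.
\qed
\end{proof}

\subsection{The Search Tree of a Ladder}

Fix a ladder with $m$ routes, in a bundle of width $\sigma\geq1/(4U^3)$. A query consists of grid points $s$ and $t$ with $t\in\Omega$. Let $\opt_g=\min_{o\in G_g}f_o(s,t)$. Our goal is to {\em settle} one group, that is, to return an index $g\geq1$ and a route of the ladder of length at most $\opt_g$. The structure is free to choose $g$. Put $\rho=c_0/\Lambda$, and assume $\rho\leq1/4$.

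The structure is a tree. Each node has a tolerance $\tau$, three {\em witnesses} $o_1,o_2,o_3$ from groups with indices $1\leq g_1<g_2<g_3$, a set $\Gamma\subseteq\{1,\ldots,C\}$, and a nonempty list $A_g\subseteq G_g$ for each $g\in\Gamma$. A query that reaches the node satisfies two invariants.
\begin{enumerate}
\item[(I1)] For each $g\in\Gamma$, the list $A_g$ contains every shortest route of $G_g$.
\item[(I2)] For $i=1,2,3$, we have $f_{o_i}(s,t)\leq\opt_{g_i}+\tau|a_{g_i}|$.
\end{enumerate}
At the root, $\Gamma=\{1,\ldots,C\}$, $A_g=G_g$, the witnesses are arbitrary, and $\tau=6U^2/\sigma$. The invariants hold there because no length exceeds $6U^2$. A node is a leaf if $\tau\leq U^{-c_1}$, for a sufficiently large absolute constant $c_1$.

\subsubsection{Removing the dependence on $t$.}
At every node, the query first tests whether
\begin{equation}\label{eq:tie}
|f_{o_1}(s,t)-f_{o_2}(s,t)|\leq\tau|a_{g_2}|\qquad\text{and}\qquad|f_{o_2}(s,t)-f_{o_3}(s,t)|\leq\tau|a_{g_3}|.
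\end{equation}
If one inequality fails, then by (I2) the shorter of its two witnesses beats the whole group of the longer one. That group is settled and we stop.

The pairs $(s,t')\in\mathbb{R}^2\times\Omega$ that satisfy~\eqref{eq:tie} form a set of constant complexity. Let $Z$ be its projection to the $s$-plane. A cylindrical algebraic decomposition~\cite{BPR} gives a map $t'(s)$ of constant complexity that selects one such $t'$ for each $s\in Z$. Define
\[
F_o(s)=f_o(s,t'(s))\qquad\text{and}\qquad e_g=\rho\tau|a_g|.
\]
The map $t'(s)$ is defined from $\Omega$ and the current witnesses, without using the maps of earlier nodes. Hence the complexity of $F_o$ depends neither on the depth of the node nor on $\Lambda$.

Suppose the query passes the test. Then $s\in Z$, and both $t$ and $t'(s)$ satisfy~\eqref{eq:tie}. By Lemma~\ref{lem:contract},
\begin{equation}\label{eq:proxy}
\bigl|\,(f_o(s,t)-f_{o'}(s,t))-(F_o(s)-F_{o'}(s))\,\bigr|\leq e_g\qquad\text{for all }o,o'\in G_g.
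\end{equation}

\subsubsection{Internal nodes.}
For each $g\in\Gamma$, we apply Lemma~\ref{lem:overlay} to the functions $F_o$ with $o\in A_g$. This lets a query compute $E_g=\min_{o\in A_g}F_o(s)$.

Let $J=\lceil\eps\log m\rceil$. For $g\in\Gamma$ and $1\leq j\leq J$, take a random sample $R_{g,j}\subseteq A_g$ of size $\Theta(j2^j)$, or all of $A_g$ if it is smaller. For $0\leq j\leq J$, let $\Xi_j$ be the partition of $Z$ that Lemma~\ref{lem:overlay} gives for the samples of levels $j$ and $j+1$, as far as these levels exist. For a cell $\xi\in\Xi_j$ with $j\geq1$, define the {\em conflict list}
\[
A_g(\xi)=\Bigl\{o\in A_g:\ F_o(z)<\min_{o'\in R_{g,j}}F_{o'}(z)\text{ for some }z\in\xi\Bigr\}.
\]
For $\xi\in\Xi_0$, let $A_g(\xi)=A_g$.

For $j\geq 1$, a single sample route attains the minimum throughout $\xi$. Thus $A_g(\xi)$ is defined by a condition of constant complexity, and it is disjoint from $R_{g,j}$. By the $\varepsilon$-net theorem~\cite{HW}, with a suitable constant in the sample size,
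\begin{equation}\label{eq:net}
|A_g(\xi)|\leq|A_g|/2^j\qquad\text{for all }\xi\in\Xi_j
\end{equation}
fails with probability at most $4^{-j}/C$. We compute all conflict lists and resample until~\eqref{eq:net} holds for all $g$ and $j$. The expected number of trials is constant.

For the query, call $g\in\Gamma$ {\em ready at level $j$} if some $o\in R_{g,j}$ has $F_o(s)\leq E_g+e_g$. No index is ready at level $0$. The query finds the smallest $j\in\{0,\ldots,J-1\}$ such that at least three indices are ready at level $j+1$. If there is none, it takes $j=J$. In both cases, the set $\Gamma_0$ of indices ready at level $j$ has at most two elements. Let $\xi\in\Xi_j$ be the cell containing $s$. The query moves to the child defined as follows.
\begin{enumerate}
\item For $g\in\Gamma\setminus\Gamma_0$, the list $A_g$ is replaced by $A_g(\xi)$.
\item For $g\in\Gamma_0$, the list is kept, and $j$ is added to a counter called the {\em lag} of $g$. Lags are zero at the root. If the lag now exceeds $\eps\log m$, then $g$ is removed from $\Gamma$.
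\item If $j<J$, we choose three indices $g$ that are ready at level $j+1$. The routes of their samples $R_{g,j+1}$ that are minimal on $\xi$ become the witnesses, and the tolerance becomes $2\rho\tau$. If $j=J$, the witnesses and the tolerance are unchanged.
\end{enumerate}
A child is determined by $j$, $\xi$, $\Gamma_0$, and the chosen indices. In the preprocessing we create a child for every such combination that produces no empty list.

\begin{lemma}\label{lem:invariant}
The child chosen by a query exists, and the query satisfies {\rm(I1)} and {\rm(I2)} there.
\end{lemma}
\begin{proof}
Let $g\in\Gamma$, and let $o^*$ be a shortest route of $G_g$. By (I1) and~\eqref{eq:proxy}, $E_g\leq F_{o^*}(s)\leq E_g+e_g$. If $j\geq1$ and $g\notin\Gamma_0$, then every $o\in R_{g,j}$ has $F_o(s)>E_g+e_g$, so $o^*\in A_g(\xi)$. In the other cases the list is unchanged. This proves (I1) and shows that no list is empty.

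A new witness $o\in G_g$ has $F_o(s)\leq E_g+e_g\leq F_{o^*}(s)+e_g$. By~\eqref{eq:proxy}, $f_o(s,t)\leq\opt_g+2e_g=\opt_g+2\rho\tau|a_g|$, which is (I2).
\qed
\end{proof}

\subsubsection{Leaves.}
A leaf is entered by a step that replaces the witnesses. One of the three chosen indices, say $g$, is outside $\Gamma_0$ and so is still in $\Gamma$. Let $\bar o$ be its witness. We apply Lemma~\ref{lem:stab} to the regions
\[
\{z\in Z:\ F_o(z)\leq F_{\bar o}(z)+e_g\},\qquad o\in A_g,
\]
where $Z$, $F_o$, and $e_g$ are those of the leaf. A query that passes the test~\eqref{eq:tie} retrieves the $O(1)$ canonical sets for $s$. By (I1) and~\eqref{eq:proxy}, they contain every shortest route of $G_g$. By (I2) and~\eqref{eq:proxy}, each of their routes has length at most $\opt_g+\tau|a_g|+2e_g\leq\opt_g+4\tau$.

\begin{lemma}\label{lem:exact}
Each canonical set $K$ of a leaf has a route that is shortest in $K$ for every query retrieving $K$. Such a route can be found in $|K|\log^{O(1)}U$ time.
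\end{lemma}
\begin{proof}
Let $o,o'\in K$, and let $(s,t)$ and $(\hat s,\hat t)$ be two queries that retrieve $K$. The number $(f_o-f_{o'})(s,t)-(f_o-f_{o'})(\hat s,\hat t)$ has absolute value at most $8\tau$. The constants $c_o$ and $c_{o'}$ cancel in it, so it is a signed sum of eight square roots of integers in $[0,2U^2]$. It is thus an algebraic integer of degree at most $256$ whose conjugates have absolute value at most $12U$. If it were nonzero, the product of its conjugates would be a nonzero integer, and its absolute value would be at least $(12U)^{-255}>8\tau$. Hence it is zero, and the two queries order $K$ in the same way.

It remains to compare $o$ and $o'$ without knowing such a query. The common value $\gamma$ of $f_o-f_{o'}-(c_o-c_{o'})$ is a signed sum of four square roots, so it has degree at most $16$ and height $U^{O(1)}$. It is within $4\tau$ of the known number $c_{o'}-c_o$. Kannan, Lenstra, and Lov\'asz~\cite{KLL} showed that the minimal polynomial of an algebraic number of degree at most $k$ and height at most $H$ can be found in polynomial time from an approximation with $O(k^2+k\log H)$ correct bits. For large $c_1$, this recovers $\gamma$ in $\log^{O(1)}U$ time, as the root closest to $c_{o'}-c_o$. If the recovery fails, then no query retrieves $K$ and any route will do.
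\qed
\end{proof}

We store this route with $K$. The query settles $G_g$ by returning the shortest of the $O(1)$ stored routes that it retrieves.

\begin{lemma}\label{lem:ladder}
If $\Lambda$ is a sufficiently large constant, then the tree takes $O^*(m^2)$ space and expected construction time, and it settles a group in $O(\log^2U)$ time.
\end{lemma}
\begin{proof}
Let the {\em rank} $k$ of a node be the sum of the values $j$ on its path from the root. By~\eqref{eq:net}, each step either shrinks $A_g$ by a factor of $2^j$ or adds $j$ to the lag of $g$. Thus, for $g\in\Gamma$,
\begin{equation}\label{eq:size}
1\leq|A_g|\leq m^{1+\eps}2^{-k}.
\end{equation}

We claim that $|\Gamma|\geq3$ and $k\leq2\log m$ at every node. If this holds at a node, then in each child some index outside $\Gamma_0$ remains in $\Gamma$, and~\eqref{eq:size} gives $k\leq2\log m$ for the child. All lags together are at most $2k\leq4\log m$. So at most $4/\eps\leq C-3$ indices have been removed, which proves the claim.

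At most $2/\eps$ steps on a path have $j=J$. Every other step multiplies $\tau$ by $2\rho$. Hence the height of the tree is at most $H=c_2\log U/\log(1/(2\rho))+2/\eps+1$, where $c_2$ is absolute.

A node has $O(2^{(2+2\eps)j})$ children with a given $j$, and the hidden constant $c_3$ does not depend on $\Lambda$. Put $c_4=c_3\sum_{j\geq0}2^{-\eps j}$. The number of nodes with depth $i$ and rank $k$ is at most
\[
\sum_{j_1+\cdots+j_i=k}\ \prod_{l=1}^ic_3\,2^{(2+2\eps)j_l}\ \leq\ c_4^{\,i}\,2^{(2+3\eps)k}.
\]
We now fix $\Lambda$ so large that $c_4^H=O(U^{\eps})$. Then there are $O^*(4^k)$ nodes of rank $k$.

By~\eqref{eq:size}, the lists of such a node have size at most $M=m^{1+\eps}2^{-k}$. Its applications of Lemmas~\ref{lem:overlay}, \ref{lem:stab}, and~\ref{lem:exact} cost $O^*(M^2)$. The partitions $\Xi_j$ have $O^*(1)$ cells because $j\leq J$, so the conflict lists and the children can be computed directly in $O^*(M)$ time. Each rank therefore costs $O^*(4^kM^2)=O^*(m^2)$, and there are $O(\log m)$ ranks.

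At an internal node, a query computes the values $E_g$ and locates $s$ in $\Xi_0,\ldots,\Xi_j$. This takes $O(\log m+j^2)$ time. The path has $O(\log U)$ nodes, and its values $j$ sum to $O(\log m)$. The total time is $O(\log^2U)$.
\qed
\end{proof}

\subsection{Wrapping Up}

Ladders let us search over the directions at $t$ while keeping only $O(1)$ intervals of directions alive.

\begin{lemma}\label{lem:sub}
The main sub-problem can be solved with $O^*(N^2)$ space and expected preprocessing time, and $O(\log^3U)$ query time.
\end{lemma}
\begin{proof}
Let $D=\lceil(\eps/C)\log U\rceil$, $B=2^D$, and $\alpha_\ell=(\pi/2)B^{-\ell}$. Let $\ell^*$ be the first index with $\alpha_{\ell^*}<1/(2U^2)$. Then $\ell^*=O(1)$ and $\alpha_{\ell^*}\geq1/(4U^3)$.

\smallskip\noindent{\em Preprocessing.}
For an interval $I\subseteq[-\pi/4,\pi/4]$, the condition $\theta_o(t)\in I$ says that $w_o$ lies below one line through $t$ and above another. We apply Lemma~\ref{lem:stab} twice in the dual plane of lines. This gives canonical sets $K$ with $\sum|K|^2=O^*(N^2)$, such that every set $\{o:\theta_o(t)\in I\}$ is a union of $O(1)$ of them. Fix a route $p$ in each $K$.

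For each $K$ and each $\ell<\ell^*$, put $\sigma=\alpha_{\ell+1}$ and apply Lemma~\ref{lem:stab} to the regions
\[
\{t\in\cone(w_o)\cap\cone(w_p):\ \lambda\sigma\leq\theta_o(t)-\theta_p(t)<(\lambda+1)\sigma\},\qquad o\in K,\quad \lambda\in\{-B,\ldots,B\}.
\]
These regions are bounded by $O(1)$ lines and circular arcs. Each resulting canonical set, with its cell and the labels $\lambda$, is a bundle of width $\sigma$. We build the tree of Lemma~\ref{lem:ladder} for every ladder in this bundle and in its $D$ successive coarsenings. There are at most $(D+1)(2B+1)^{C+1}=O^*(1)$ such ladders.

For each $K$ we also apply Lemma~\ref{lem:overlay} to the functions $|su_o|+c_o\pm|w_ow_p|$ of $s$, with the plus sign exactly when $w_o$ is to the left of $w_p$. The total cost is $O^*(N^2)$.

\smallskip\noindent{\em Query.}
We describe a procedure Search$(I,\ell)$ for an interval $I$ of length at most $\alpha_\ell$. It outputs some routes, including one at least as short as every route with $\theta_o(t)\in I$ if such routes exist. We call Search$([-\pi/4,\pi/4],0)$ and return the shortest output. The procedure treats each of the $O(1)$ canonical sets $K$ for $(t,I)$ separately.

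Suppose $\ell=\ell^*$. Two nonparallel integer vectors of length at most $\sqrt2U$ make an angle of at least $1/(2U^2)$. So all $w_o$ with $o\in K$ lie on one ray from $t$, and $|w_ot|=|w_pt|\pm|w_ow_p|$. One point location for $s$ finds a shortest route of $K$.

Suppose $\ell<\ell^*$. Since $|\theta_o(t)-\theta_p(t)|\leq B\sigma$ for all $o\in K$, the $O(1)$ bundles retrieved for $t$ cover $K$. In each bundle we start at the last coarsening, which has at most three groups, and declare them live. While at least $5^C\Lambda$ groups are live, we find a ladder among them by Observation~\ref{obs:ladder} and query its tree. We output the returned route and remove the settled group. We then pass to the next finer width, replace each live group by its at most two parts, and repeat.

After width $\sigma$ has been processed, fewer than $5^C\Lambda$ groups are live. For a live group with label $\lambda$, we call Search$(I',\ell+1)$ with $I'=I\cap[\theta_p(t)+\lambda\sigma,\ \theta_p(t)+(\lambda+1)\sigma]$. Every route of $K$ is in a settled group or is covered by one of these calls, so the procedure is correct.

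A call makes $O(D)$ ladder queries and $O(1)$ recursive calls. The recursion has constant depth, so the total time is $O(\log^3U)$.
\qed
\end{proof}

\section{Reducing the Number of Routes to $O(n^2\log^5U)$}
\label{sec:cover}

We now return to $\calP$. Let $s$ and $t$ be query points that are not vertices, and suppose that a shortest \st\ path contains a vertex. If $w$ is the last vertex on it, we call $\overline{wt}$ a {\em last leg} for $(s,t)$. It contains no vertex other than $w$. By symmetry we consider only last legs with $t\in\cone(w)$.

A {\em piece} is a triple $(o,S,T)$ with the following properties. The points $u_o$ and $w_o$ are vertices, and $c_o=d(u_o,w_o)$. The regions $S$ and $T\subseteq\cone(w_o)$ have constant complexity, $u_o$ sees all of $S$, and $w_o$ sees all of $T$. Thus $f_o(s,t)$ is the length of a path in $\calP$ whenever $(s,t)\in S\times T$. The piece {\em covers} such a pair if $f_o(s,t)=d(s,t)$. We will cover all queries with few pieces.

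\subsection{The Wedge Trees}

Choose an irrational $\kappa\in(U^{-3},U^{-2})$. The {\em splitters} of a vertex $b$ are the points $b\pm(0,2^i\kappa)$ for $0\leq i\leq\lceil5\log U\rceil$. No splitter is on a nonvertical line through two grid points.

For a splitter $p$, let $M(p)$ be the shortest path map whose sites are the vertices $w$ that see $p$ and have $x(w)<x(p)$, with weights $|wp|$. We ignore splitters without sites. For a vertex $u$ and distinct vertices $w,w'$ to the left of a vertical line, the equation $d(u,w)+|wp|=d(u,w')+|w'p|$ has at most two solutions $p$ on that line. Hence owners are unique in all maps $M(p)$, except for $U^{O(1)}$ values of $\kappa$, which a random choice avoids. Let $M(w)$ denote the map with the single site $w$.

Fix a vertex $w$. The {\em slope} of a point of $\cone(w)$ is the slope of its segment to $w$. Distinct slopes of grid points differ by at least $U^{-2}$. The {\em wedge} of an interval $I$ is the set of points of $\cone(w)$ with slope in $I$.

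Remove from $[-1,1]$ the open $\kappa$-neighborhoods of the slopes of the polygon edges that leave $w$ to the right. Each remaining interval whose wedge starts into $\calP$ is the root of a {\em wedge tree}. There are at most three roots.

Each node $\nu$ has a closed interval $I_\nu$. Its {\em blocker} $b_\nu$ is the leftmost vertex in its wedge that $w$ sees. If there is no such vertex, then $\nu$ is a leaf. Otherwise, let $l_\nu$ be the vertical line through $b_\nu$. The slopes of the splitters of $b_\nu$ cut $I_\nu$ into closed subintervals. We discard the one containing the slope of $b_\nu$, and those whose wedge contains no point of $l_\nu$ seen by $w$. The others are the children of $\nu$. Since $\kappa<U^{-2}$, the subinterval of $b_\nu$ contains no other slope of a grid point.

Let $X_\nu$ be the set of splitters of $b_\nu$ that lie in the wedge of $\nu$ and are seen by $w$. Let $T_\nu$ be the set of points of the wedge that are seen by $w$ and, if there is a blocker, lie strictly to the left of $l_\nu$.

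\begin{observation}\label{obs:tree}
\begin{enumerate}
\item Each wedge tree has height $O(\log U)$, and each vertex is the blocker of at most one node in the trees of $w$.
\item Each region $T_\nu$ has constant complexity.
\item If $w$ sees two points $p,q\in l_\nu$ of the wedge of $\nu$, then the triangle $wpq$ lies in $\calP$, and $w$ is its only polygon vertex strictly to the left of $l_\nu$.
\end{enumerate}
\end{observation}
\begin{proof}
On $l_\nu$, a child covers distances between $2^i\kappa$ and $2^{i+1}\kappa$ on one side of $b_\nu$, for some $i$, or a part of this range. Its parent also covers the distances below $2^i\kappa$. So a child's interval is at most half as long as its parent's. An interval shorter than $U^{-2}$ contains at most one slope of a grid point, and its children contain none. This bounds the height. The nodes whose intervals contain the slope of a vertex $b$ form a path, which ends as soon as $b$ is the blocker.

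For the second part, $T_\nu$ contains no vertex. Hence a polygon edge that bounds it stays visible until it leaves the wedge or reaches $l_\nu$. Such an edge meets one of the two bounding rays at a visible point, so there are at most two of them.

For the third part, suppose that a polygon edge meets the interior of the triangle, and follow it to the left. It cannot cross $\overline{wp}$ or $\overline{wq}$. It cannot end at $w$, by the choice of the roots. So it ends at another vertex of the triangle strictly to the left of $l_\nu$. It therefore suffices to show that no such vertex exists. Let $v$ be the leftmost one. By the same argument, no edge meets the interior of the triangle to the left of $v$. Then $w$ sees $v$, contrary to the choice of $b_\nu$.
\qed
\end{proof}

\begin{lemma}\label{lem:cross}
Let $p\in X_\nu$, and let $q\neq p$ be a point of $l_\nu$ in the wedge of $\nu$ that $w$ sees. Suppose that $d(z,q)=d(z,w)+|wq|$. In $M(p)$, every site other than $w$ that is nearest to $z$ lies on the side of the line $wp$ opposite to $q$.
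\end{lemma}
\begin{proof}
No other site is on the line $wp$. Let $w'$ be a site on the same side as $q$. By Observation~\ref{obs:tree}(3), $w'$ is outside the triangle $wpq$. So $\overline{pw'}$ crosses $\overline{wq}$ at a point $v\neq w$. Since $v$ is on a shortest path from $z$ to $q$ through $w$,
\[
d(z,w)+|wp|<d(z,w)+|wv|+|vp|=d(z,v)+|vp|\leq d(z,w')+|w'p|.
\]
Thus $w'$ is not nearest to $z$.
\qed
\end{proof}

\subsection{Distributing the Sectors}

We give each node $\nu$ a set $L_\nu$ of sectors, each owned by $w$ in its own map. A root receives all sectors of $M(w)$.

Consider a sector $S\in L_\nu$ with apex $u$, and a splitter $p\in X_\nu$. We say that $p$ {\em cuts} $S$ if $w$ owns $u$ in $M(p)$ and the range of $S$ contains a direction marked at $u$ in $M(p)$. If $p$ does not cut $S$, we define the {\em rivals} of $S$ at $p$ from the map $M(p)$, as follows.
\begin{itemize}
\item If $w$ does not own $u$, then the only rival is the owner of $u$.
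\item Otherwise, the far endpoints of the segments $e(u,\theta)$, for $\theta$ in the range of $S$, all have the same nearest sites. The rivals are these sites, excluding $w$.
\end{itemize}
A child $\nu'$ of $\nu$ receives the following sectors.
\begin{enumerate}
\item[(a)] All sectors owned by $w$ in the maps $M(p)$ with $p\in X_\nu$.
\item[(b)] Every $S\in L_\nu$ that is cut by some $p\in X_\nu$.
\item[(c)] Every other $S\in L_\nu$ such that, for each $p\in X_\nu$, it has a rival at $p$ and all its rivals at $p$ are on the side of the line $wp$ opposite to the wedge of $\nu'$.
\end{enumerate}
For every node $\nu$ and every $S\in L_\nu$ with apex $u$, we create the piece $(o,S,T_\nu)$ with $u_o=u$ and $w_o=w$. In the same way, we pair each sector of $M(w)$ with each polygon edge that leaves $w$ within $\cone(w)$. These triples are pieces by Observations~\ref{obs:sector}(1) and~\ref{obs:tree}(2). We do this for all vertices $w$.

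\begin{lemma}\label{lem:covers}
If $(s,t)$ has a last leg $\overline{wt}$ with $t\in\cone(w)$, then some piece covers $(s,t)$.
\end{lemma}
\begin{proof}
By Observation~\ref{obs:sector}(1), it suffices to find a piece created for $w$ with $s\in S$ and $t\in T$. If the leg runs along a polygon edge, such a piece was created explicitly. Otherwise the slope of $t$ lies in the interval of a root, and some sector of that root contains $s$.

Suppose that the slope of $t$ is in $I_\nu$, some $S\in L_\nu$ contains $s$, and $t\notin T_\nu$. Then the leg crosses $l_\nu$ at a point $q$, which is neither $b_\nu$ nor a splitter. Hence the slope of $t$ belongs to a child $\nu'$. We show that some sector of $L_{\nu'}$ contains $s$. The lemma then follows by induction.

If $w$ is nearest to $s$ in some $M(p)$ with $p\in X_\nu$, then rule (a) provides such a sector by Observation~\ref{obs:sector}(2). If $S$ is cut, then rule (b) applies. Assume that neither happens. Let $u$ be the apex of $S$, fix $p\in X_\nu$, and work in $M(p)$.

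Some shortest \st\ path begins with $\overline{su}$ and ends with $\overline{wt}$. So every $z\in\overline{us}$ satisfies $d(z,q)=d(z,w)+|wq|$. If $w$ does not own $u$, then Lemma~\ref{lem:cross} with $z=u$ places the rival on the side required by rule (c).

Now suppose that $w$ owns $u$. Let $\theta$ be the direction from $u$ to $s$, and let $z$ be the far endpoint of $e(u,\theta)$. Every $z'\in\overline{us}$ has $\phi_w(z')=\phi(u)+|uz'|$. Thus $w$ is nearest to $z'$ exactly when $z'\in e(u,\theta)$. As $w$ is not nearest to $s$, the point $z$ precedes $s$, and $w$ is nearest to no point of $\overline{us}$ beyond $z$. By continuity, another site is also nearest to $z$. So $S$ has a rival at $p$, and by Lemma~\ref{lem:cross} all its rivals at $p$ are on the required side.

This holds for every $p\in X_\nu$, so rule (c) passes $S$ to $\nu'$.
\qed
\end{proof}

\begin{lemma}\label{lem:count}
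There are $O(n^2\log^5U)$ pieces, and they can be computed in $O^*(n^3)$ time.
\end{lemma}
\begin{proof}
Take two children of a node $\nu$. Each has a point of $l_\nu$ seen by $w$, and a splitter separates them. By Observation~\ref{obs:tree}(3), this splitter is in $X_\nu$. Therefore rule (c) passes a sector to at most one child.

The maps $M(p)$ have $O(n^2\log U)$ sectors and marked pairs in total. Each of them has one owner $w$, and by Observation~\ref{obs:tree}(1) each pair $(w,p)$ occurs at no more than one node. Since a node has $O(\log U)$ children, rule (a) makes $O(n^2\log^2U)$ insertions overall.

The sectors of a set $L_\nu$ come from $O(\log^2U)$ maps, namely $M(w)$ and the maps of the splitters of the ancestors of $\nu$. Each map has at most three sectors whose range contains a given direction at a given apex. So one marked pair causes $O(\log^2U)$ cuts, and rule (b) makes $O(n^2\log^4U)$ insertions overall.

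The roots hold $O(n^2)$ sectors. It follows that the sets at any one depth have total size $O(n^2\log^4U)$, and there are $O(\log U)$ depths. For the running time, we first compute all maps and the visibility polygons of all vertices. There are $O(n^2\log U)$ nodes, and each node and each test of a sector against a splitter takes $O^*(n)$ time.
\qed
\end{proof}

\subsection{The Overall Data Structure}

\begin{theorem}\label{thm:main}
Let $\calP$ be a polygonal domain with $n$ vertices in $\{0,\ldots,U\}^2$, and let $\eps>0$ be fixed. A data structure of size $O(n^4U^{\eps})$ can be built in $O(n^4U^{\eps})$ expected time that, for any grid points $s,t\in\calP$, computes the exact distance $d(s,t)$ in $O(\log^3U)$ worst-case time. A shortest path with $k$ edges can then be reported in $O(k)$ time.
\end{theorem}
\begin{proof}
We store the shortest path map of every vertex, which answers the queries in which $s$ or $t$ is a vertex. We also store a structure of size $O(n^2)$ that tests in $O(\log n)$ time whether $s$ sees $t$~\cite{PV}. Every remaining query has a last leg.

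For each of the four rotations of $\calP$ by multiples of $\pi/2$, we compute the $N=O(n^2\log^5U)$ pieces. We apply Lemma~\ref{lem:stab} to their regions $S$, and within each canonical set to the regions $T$. For each second-level canonical set we build the structure of Lemma~\ref{lem:sub}. The space and expected time are $O^*(N^2)=O^*(n^4)$.

A query retrieves $O(1)$ canonical sets, which together consist of the pieces with $(s,t)\in S\times T$, and finds a shortest route in each. All these routes are paths in $\calP$. By Lemma~\ref{lem:covers}, the shortest of them has length $d(s,t)$. Its part from $u_o$ to $w_o$ can be read from the map of $w_o$. Dividing $\eps$ by an absolute constant gives the stated bounds.
\qed
\end{proof}

\section{A Barrier at Exponent Four}
\label{sec:barrier}

The notation of this section is independent of the previous ones. Fix integers $m,B\geq2$. In the {\em cubic incidence problem} we store a nonempty set $E$ of integer pairs $(g,v)$ with $1\leq g\leq B$ and $|v|\leq2mB^3$. A query gives integers $0\leq a_0,a_1,a_2,a_3<m$ and asks whether $v=a_0+a_1g-a_2g^2-a_3g^3$ for some $(g,v)\in E$. Each pair is a hyperplane in the space of queries, so this is a case of the four-dimensional analogue of Hopcroft's problem~\cite{EricksonEmpty}. One can tabulate all $m^4$ answers, or try all $B$ values of $g$. When $B$ is a fixed positive power of $m$, we know of no solution with polylogarithmic query time and $m^{4-\Omega(1)}$ space.

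\begin{theorem}\label{thm:barrier}
For every instance of the cubic incidence problem there is a polygonal domain with $n=O(mB^4)$ vertices, on a grid with $U=n^{O(1)}$, such that each incidence query can be answered by one distance query and $O(\log n)$ additional time.
\end{theorem}
\begin{proof}
Let $H=2mB^2$. Let $K$ be a sufficiently large constant power of $H$, and $L$ a sufficiently large constant power of $K$. We first allow passages and walls of width zero.

The domain has a left room $[-3L,0]\times[-L,L]$ and a right room $[L+2,4L]\times[-L,L]$. For each $g$ it has a channel $[1,L+1]\times[gK-K/3,\ gK+K/3]$. Put $\mu_g=g^2/(H+g^2)$. A vertical wall at $x=1+\mu_gL$ divides channel $g$, and it has an opening at height $gK+(1-\mu_g)v$ for each $(g,v)\in E$.

Tunnels join channel $g$ to the left room at the heights $gK+i$, and to the right room at the heights $gK-Hj$, for integers $0\leq i,j<H$. The tunnel at height $y$ has one bend and has length $1+((B+1)^2K^2-y^2)/(2L)$. For large $L$ the tunnels are nearly straight and hence disjoint. The rooms and the half-channels are convex, so a shortest path visits each at most once. A shortest path from the left room to the right room thus uses a left tunnel at some height $y=gK+i$, an opening $(g,v)$, and a right tunnel at some height $y'=gK-Hj$.

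We measure lengths in units of $1/(2L)$ and use $\sqrt{l^2+z^2}=l+z^2/(2l)+O(z^4/l^3)$. We omit known terms that are common to all such paths, and errors that tend to zero as $L$ grows. The part of the path inside the channel contributes
\[
(y-y')^2+(H/g^2)\,(v-i+g^2j)^2.
\]
If $s=(-L/\beta,\,y_s)$, then the left room and the left tunnel contribute $(\beta-1)y^2-2\beta y_sy$. By placing $s$ we can thus obtain any quadratic in $y$ whose quadratic and linear coefficients have absolute values at most $1/2$ and $K$, respectively. The same holds for $t$ and $y'$.

Given an incidence query, let $A=a_0+Ha_2$, $A'=a_1+Ha_3$, $Z(y)=A+A'y/K$, and $Q(y)=2Ay+A'y^2/K$. Place $s$ to contribute $-Q(y)$, and $t$ to contribute $Q(y')+Z(y')^2$. We have $Q(y)-Q(y')=2(y-y')\,Z((y+y')/2)$. Both $Z(y')$ and $Z((y+y')/2)$ equal $A+A'g+O(H^4/K)$. The total contribution is therefore
\[
(i+Hj-A-A'g)^2+(H/g^2)\,(v-i+g^2j)^2+O(H^7/K).
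\]
The first square vanishes exactly when $i=a_0+a_1g$ and $j=a_2+a_3g$. The second then vanishes exactly when $(g,v)$ lies on the query cubic. For large $K$ and $L$, the minimum is thus below $1/4$ if the answer is yes, and above $3/4$ otherwise.

Finally, give the tunnels, walls, and openings width $L^{-2}$, and round all coordinates, including those of $s$ and $t$, to multiples of $L^{-3}$. This changes the distance by $O(L^{-2})$, which is much less than one unit. Scaling by $L^3$ and translating gives the required grid.
\qed
\end{proof}

In particular, suppose that $O(n^{4-\gamma})$ space sufficed for polylogarithmic query time on polynomial grids, for some $\gamma>0$. Then the cubic incidence problem with $B=m^{\gamma/32}$ could be solved in polylogarithmic time with $O(m^{4-\gamma/2})$ space. This is evidence that our exponent is optimal, but it is not an unconditional lower bound.

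\section{Concluding Remarks}

We have shown that exact Euclidean two-point queries on a polynomial grid can be answered in polylogarithmic time with near-quartic space. The method does not find few gateways for $s$ and $t$ separately. It uses the fact that a near tie among many paths almost determines $t$ from $s$.

The main open question is whether the same bound holds for real coordinates. We used the grid to bound the heights of the ladder trees and the wedge trees, to bound the depth of the search over directions, and to pass from a tiny error to an exact answer. Even replacing the factor $U^{\eps}$ by $n^{\eps}\log^{O(1)}U$ seems to need a new idea, because each round of a ladder tree loses a constant factor in space. It is also open whether the query time can be lowered to $O(\log n)$ within the same space.

\begin{thebibliography}{99}

\bibitem{AM} P.K. Agarwal and J. Matou\v{s}ek. On range searching with semialgebraic sets. {\em Discrete Comput. Geom.}, 11:393--418, 1994.

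\bibitem{ASS} P.K. Agarwal, O. Schwarzkopf, and M. Sharir. The overlay of lower envelopes and its applications. {\em Discrete Comput. Geom.}, 15:1--13, 1996.

\bibitem{BO} S.W. Bae and Y. Okamoto. Querying two boundary points for shortest paths in a polygonal domain. {\em Comput. Geom.}, 45:284--293, 2012.

\bibitem{BPR} S. Basu, R. Pollack, and M.-F. Roy. {\em Algorithms in Real Algebraic Geometry}. Springer, 2nd edition, 2006.

\bibitem{BMS} S. de Berg, T. Miltzow, and F. Staals. Towards space efficient two-point shortest path queries in a polygonal domain. In {\em Proc. SoCG}, 2024. arXiv:2303.00666.

\bibitem{CM} Y.-J. Chiang and J.S.B. Mitchell. Two-point Euclidean shortest path queries in the plane. In {\em Proc. SODA}, pages 215--224, 1999.

\bibitem{Cl87} K.L. Clarkson. New applications of random sampling in computational geometry. {\em Discrete Comput. Geom.}, 2:195--222, 1987.

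\bibitem{Cl88} K.L. Clarkson. A randomized algorithm for closest-point queries. {\em SIAM J. Comput.}, 17:830--847, 1988.

\bibitem{EricksonEmpty} J. Erickson. Space-time tradeoffs for emptiness queries. {\em SIAM J. Comput.}, 29:1968--1996, 2000.

\bibitem{EricksonDense} J. Erickson. Dense point sets have sparse Delaunay triangulations. {\em Discrete Comput. Geom.}, 33:83--115, 2005.

\bibitem{GH} L.J. Guibas and J. Hershberger. Optimal shortest path queries in a simple polygon. {\em J. Comput. Syst. Sci.}, 39:126--152, 1989.

\bibitem{GMS} H. Guo, A. Maheshwari, and J.-R. Sack. Shortest path queries in polygonal domains. In {\em Proc. AAIM}, pages 200--211, 2008.

\bibitem{HW} D. Haussler and E. Welzl. $\varepsilon$-nets and simplex range queries. {\em Discrete Comput. Geom.}, 2:127--151, 1987.

\bibitem{HS} J. Hershberger and S. Suri. An optimal algorithm for Euclidean shortest paths in the plane. {\em SIAM J. Comput.}, 28:2215--2256, 1999.

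\bibitem{KLL} R. Kannan, A.K. Lenstra, and L. Lov\'asz. Polynomial factorization and nonrandomness of bits of algebraic and some transcendental numbers. {\em Math. Comp.}, 50:235--250, 1988.

\bibitem{Pap} C.H. Papadimitriou. An algorithm for shortest-path motion in three dimensions. {\em Inf. Process. Lett.}, 20:259--263, 1985.

\bibitem{PV} M. Pocchiola and G. Vegter. The visibility complex. {\em Int. J. Comput. Geom. Appl.}, 6:279--308, 1996.

\bibitem{Thorup} M. Thorup. Compact oracles for approximate distances around obstacles in the plane. In {\em Proc. ESA}, pages 383--394, 2007.

\bibitem{WangL1} H. Wang. A divide-and-conquer algorithm for two-point $L_1$ shortest path queries in polygonal domains. arXiv:1903.01417, 2019.

\bibitem{WangSPM} H. Wang. Shortest path map equivalence decompositions and applications. In {\em Proc. ESA}, 2026. arXiv:2607.03416.

\end{thebibliography}

\end{document}
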